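\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{preview}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Top}{\cat{Top}}
\newcommand{\Cmp}{\cat{Cmp}}
\newcommand{\Cond}{\cat{Cond}}
\newcommand{\CondAn}{\cat{CondAn}}
\newcommand{\Extr}{\cat{Extr}}
\newcommand{\Comp}{\mathscr{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Ex}{\operatorname{Ex}}
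\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\diam}{\hfill$\diamond$}
\newcommand{\step}[1]{\tikz[baseline=(c.base)]{\node[shape=circle,draw,inner sep=1pt](c){#1};}}

\begin{document}

\title{Condensed mathematics through non-Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18F60, 18N40, 18N55, 18C10, 54B30, 55U40}
\keywords{Condensed set, condensed anima, compactological set, specialization order, model category, exact completion}

\begin{abstract}
B\"ohnlein, Bruske and Wegner proved that condensed sets are the ex/reg completion of compactological sets, so that every condensed set is a formal quotient of a set with a compactology. We show that ordinary topological spaces already suffice, and that they present much more. Every topological space defines a condensed anima via its specialization order, and this makes the $\infty$-category of all condensed anima, as well as the category of condensed sets, a localization of the category of topological spaces. For each cutoff cardinal the localization comes from a proper model structure on topological spaces. We also extend the completion theorem itself to algebras over a condensed algebraic theory: it holds if and only if the operations of each arity form a compactological set.
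\end{abstract}

\maketitle

\section{Introduction}

Condensed sets were introduced by Clausen and Scholze \cite{Condensed} as a replacement for topological spaces in which quotients behave well. A space $X$ is compared with them through the functor $\underline X=\Top(-,X)$ on extremally disconnected compact spaces. This comparison has two defects. It misses quotients such as $\mathbb R/\mathbb R_{\mathrm{disc}}$, which are the reason for having the theory. And once the cardinality bound is removed it is not defined everywhere, since already the Sierpi\'nski space fails to give a condensed set \cite[Warning 2.14]{Condensed}.

The question of how to obtain all condensed sets from point-set data was taken up by B\"ohnlein, Bruske and Wegner \cite{BBW}. Elaborating on a remark of Clausen and Scholze, they identify the quasiseparated condensed sets with the compactological sets of Waelbroeck and Buchwalter. Their main theorem \cite[Thm 4.13]{BBW}, which answers a question of Hanson, is the equivalence
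\begin{equation}\label{eq:BBW}
\Cond\simeq\Cmp_{\mathrm{ex/reg}}.
\end{equation}
It enlarges topology twice, first by compactologies and then by formal quotients.

In this article we improve on \eqref{eq:BBW} in three respects. We remove both enlargements and present every condensed set by a single topological space. We obtain from the same data all condensed anima, of which condensed sets are the $0$-truncated part. Finally, we determine exactly for which finitary algebraic structures \eqref{eq:BBW} remains true.

The results are organized as follows. In Section \ref{sec:h} we regard the set $C(S,X)$ of continuous maps as a preorder under pointwise specialization and put
\[
h(X)(S):=|NC(S,X)|,
\]
the homotopy type of its nerve. For $T_1$-spaces this is $\underline X$. Unlike $\underline X$, it never causes a set-theoretic problem. Here and below $\kappa$ denotes an uncountable strong limit cardinal.

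\begin{preview}{thm:small}
For every topological space $X$ the functor $h(X)$ is a condensed anima. It is $\kappa$-condensed whenever $|X|<\kappa$.
\end{preview}

\noindent We then write down, for each formal quotient $X/E$ in \eqref{eq:BBW}, an explicit space that $h$ maps to it, see Proposition \ref{prop:quot}. Section \ref{sec:main} is independent of \eqref{eq:BBW} and contains our main result.

\begin{preview}{thm:main}
The functors $h\colon\Top\to\CondAn$ and $\pi_0h\colon\Top\to\Cond$ are localizations. Thus condensed anima arise from topological spaces by inverting the maps $X\to Y$ for which $NC(S,X)\to NC(S,Y)$ is a weak homotopy equivalence for every $S\in\Extr$, and condensed sets arise by inverting those for which it is bijective on components. The same holds for $T_0$-spaces in place of $\Top$, and for $\kappa$-condensed objects if $S$ ranges over $\Extr_\kappa$.
\end{preview}

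\noindent For fixed $\kappa$ we prove more, namely that $\Top$ carries a proper, cofibrantly generated model structure presenting $\CondAn_\kappa$, see Theorem \ref{thm:model}. As a consequence, $\Cond_\kappa$ is a category of topological spaces and equivalence classes of continuous maps, see Corollary \ref{cor:classes}.

Topological groups do not present all condensed groups in this way, cf.\ Remark \ref{rmk:sharp}(3). For algebraic structures we therefore return to compactologies in Section \ref{sec:alg}. The next theorem contains \eqref{eq:BBW} as the case of the theory without operations.

\begin{preview}{thm:alg}
For a condensed algebraic theory $T$ the following are equivalent.
\begin{enumerate}
\item The condensed set $T_n$ of $n$-ary operations is compactological for every $n$.
\item The inclusion $\Cmp(T)\hookrightarrow\Cond(T)$ is the ex/reg completion.
\item The inclusion of simplicial objects $s\Cmp(T)\hookrightarrow s\Cond(T)$ becomes an equivalence of $\infty$-categories after inverting weak equivalences.
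\end{enumerate}
The same holds for the $\kappa$-restricted categories.
\end{preview}

\noindent The cases of groups, rings and modules over a quasiseparated ring are announced without proof in the introduction of \cite{BBW}. That free condensed abelian groups on profinite sets are quasiseparated is due to Clausen and Scholze \cite[Lecture II]{Analytic}.

Several of our tools are borrowed. Reading the specialization order as a homotopy goes back to McCord \cite{McCord} and Stong \cite{Stong}. Double subdivision and Dwyer maps come from Thomason's model structure on categories \cite{Thomason}, see also Cisinski \cite{Cisinski}. Raptis \cite{Raptis} carried that structure over to posets and Alexandrov spaces, which thereby model ordinary anima; this is the closest antecedent of Theorem \ref{thm:model} that we know. Testing against a family of objects follows the pattern of Dwyer and Kan \cite{DK}, compare \cite{MSZ} for equivariant posets. Classifying anima of condensed categories are used in \cite{HHLMMW}. The recent comparisons of spaces with condensed anima known to us, such as \cite{Brink,Mair}, work with $\underline X$, and we have not found the functor $h$ on $\Top$ in the literature.

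For $\infty$-categories we refer to \cite{HTT,HA} and for model categories to \cite{Hirschhorn,Hovey}. Cardinality bounds are treated as in \cite{Condensed,BBW}. The pyknotic setting of Barwick and Haine \cite{BH} corresponds to an inaccessible $\kappa$.

\section{Introduction to specialization anima}\label{sec:h}

Compact spaces are Hausdorff by convention, whereas $\Top$ denotes the category of all topological spaces. We write $\Extr$ for the extremally disconnected compact spaces, which are the projective compact spaces, and $\Extr_\kappa$ for a skeleton of those of cardinality less than $\kappa$. Every compact space of cardinality less than $\kappa$ is a quotient of a member of $\Extr_\kappa$.

A \emph{test category} is a small full subcategory $\cS\subseteq\Top$ of profinite spaces which, up to homeomorphism, is closed under finite disjoint unions and clopen subspaces. Let $\cA(\cS)$ be the $\infty$-category of presheaves of anima on $\cS$ that turn finite disjoint unions into products. These are the sheaves for the topology of finite clopen partitions \cite[Lem 2.4]{Norms}, and we denote sheafification by $a$. Filtered colimits in $\cA(\cS)$ are computed objectwise.

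By definition $\CondAn_\kappa=\cA(\Extr_\kappa)$. An object $F$ of it extends to all $S\in\Extr$ by left Kan extension,
\begin{equation}\label{eq:kan}
F(S)=\operatorname*{colim}_{S\to S',\ S'\in\Extr_\kappa}F(S'),
\end{equation}
and this colimit is filtered. The resulting functors $\CondAn_\kappa\to\CondAn_{\kappa'}$ are fully faithful and preserve colimits and finite limits, and $\CondAn$ is the union of all $\CondAn_\kappa$. See \cite[Prop 2.9 and its proof]{Condensed} and \cite[Lecture XI]{Analytic}. The set-valued objects form the reflective subcategories $\Cond_\kappa$ and $\Cond$, the reflector being the objectwise $\pi_0$.

\begin{dfn}
For points of a space $X$ write $x\leqslant y$ if $x\in\overline{\{y\}}$. For profinite $S$ let $C(S,X)$ be the set of continuous maps $S\to X$ with the pointwise preorder. The \emph{specialization anima} of $X$ is the functor
\[
h(X)\colon S\longmapsto|NC(S,X)|.
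\]
Unless a test category is specified, $S$ ranges over $\Extr$.\diam
\end{dfn}

Open sets are upward closed and continuous maps are monotone. Subspaces and products carry the induced preorders. As $|N(-)|$ preserves finite products, $h$ defines a functor $\Top\to\cA(\cS)$ for every test category $\cS$.

\begin{lem}\label{lem:basic}
The functor $h\colon\Top\to\cA(\cS)$ has the following properties.
\begin{enumerate}
\item It preserves finite products, and $h(X)=\underline X$ if $X$ is $T_1$.
\item If $f,g\colon X\to Y$ satisfy $f\leqslant g$ pointwise, then $h(f)\simeq h(g)$.
\item If $X=U\cup V$ with $U,V$ open, then $h(U)\sqcup_{h(U\cap V)}h(V)\to h(X)$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is immediate. In (2) the two maps define monotone maps $C(S,X)\times\{0<1\}\to C(S,Y)$, naturally in $S$.

For (3) write $N_X$ for the simplicial presheaf $NC(-,X)$. We have $N_U\cap N_V=N_{U\cap V}$, so $N_U\cup N_V$ is objectwise the homotopy pushout of $N_U\leftarrow N_{U\cap V}\to N_V$. Let $f_0\leqslant\dots\leqslant f_n$ be a simplex of $N_X(S)$. Choose a clopen partition $S=S_1\sqcup S_2$ with $f_0(S_1)\subseteq U$ and $f_0(S_2)\subseteq V$. Since $U$ and $V$ are upward closed, the same inclusions hold for every $f_i$. Hence $N_U\cup N_V\subseteq N_X$ is a locally surjective monomorphism in each degree and is inverted by $a$. The claim follows because $a$ preserves geometric realizations and pushouts.
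\end{proof}

\begin{ex}
By (2), a space with a least point, such as the Sierpi\'nski space, has terminal specialization anima. Consider the space on $\{u,v,s,t\}$ whose topology is generated by $\{s\}$, $\{t\}$, $U=\{u,s,t\}$ and $V=\{v,s,t\}$. By (3) its specialization anima is $*\sqcup_{*\sqcup*}*$, the constant anima $S^1$.\diam
\end{ex}

A map from a large space $S$ to $X$ need not factor through a small quotient of $S$, which is why $\underline X$ can fail to be condensed. The next proof shows that it has a contractible family of specializations which do.

\begin{thm}\label{thm:small}
For every topological space $X$ the functor $h(X)$ is a condensed anima. It is $\kappa$-condensed whenever $|X|<\kappa$.
\end{thm}

\begin{proof}
Let $|X|<\kappa$ and $S\in\Extr$. We have to verify \eqref{eq:kan} for $h(X)$.

\smallskip
\step{1} Let $D$ be the filtered colimit of the preorders $C(S',X)$ over all $\pi\colon S\to S'$ with $S'\in\Extr_\kappa$. Assume that $g,g'\in C(S',X)$ satisfy $g\pi\leqslant g'\pi$. Choose a surjection $S''\to\pi(S)$ with $S''\in\Extr_\kappa$. By projectivity $\pi$ lifts to $S''$, and $g\leqslant g'$ holds after pulling back to $S''$, hence in $D$. The same argument applies to equality. Thus $D$ is a subset of $C(S,X)$ with the induced preorder. By the same lifting argument, $D$ contains every map that factors continuously through a profinite space of cardinality less than $\kappa$.

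Since $|N(-)|$ preserves filtered colimits, we must show that $ND\to NC(S,X)$ is a weak equivalence. By Quillen's Theorem A \cite{Quillen} it suffices that $\{g\in D\mid g\leqslant f\}$ has contractible nerve for every $f\in C(S,X)$. We show that this set is non-empty and directed. So let $g_1,\dots,g_k\in D$ lie below $f$, where $k\geqslant0$.

\smallskip
\step{2} The $g_i$ factor through a common map $S\to S'$ with $S'\in\Extr_\kappa$. Let $B_0$ be the Boolean algebra of preimages of clopen subsets of $S'$, and put $\mu:=\max\{\aleph_0,|B_0|,2^{|X|}\}<\kappa$. Disjoint closed subsets of $S$ can be separated by a clopen set. Adjoining such sets in countably many rounds, we obtain a Boolean algebra $B\supseteq B_0$ of clopen subsets of $S$ with $|B|\leqslant\mu$ and the following property:
\begin{itemize}
\item[$(\star)$] If $V\in B$ and closed sets $Z,Z'\subseteq X$ satisfy $V\cap f^{-1}(Z\cap Z')=\varnothing$, then some $V'\in B$ contains $V\cap f^{-1}(Z)$ and is disjoint from $f^{-1}(Z')$.
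\end{itemize}
Let $\pi\colon S\to Q$ be the surjection onto the Stone space of $B$. Then $|Q|\leqslant2^\mu<\kappa$, and every $g_i$ is constant on the fibres of $\pi$.

\smallskip
\step{3} Fix $q\in Q$. The fibre $S_q$ is the intersection of the members of $B$ that contain it, and it is disjoint from all other members. We claim that if $S_q$ meets $f^{-1}(Z)$ and $f^{-1}(Z')$, with $Z,Z'$ closed, then it meets $f^{-1}(Z\cap Z')$. Otherwise compactness gives $V\in B$ with $S_q\subseteq V$ and $V\cap f^{-1}(Z\cap Z')=\varnothing$. The set $V'$ from $(\star)$ then separates two points of $S_q$, which is impossible.

By the claim and compactness there is a point $s_q\in S_q$ lying in every set $f^{-1}(Z)$, $Z$ closed, that meets $S_q$. Define $g\colon Q\to X$ by $g(q):=f(s_q)$. For closed $Z$ we get
\[
g^{-1}(Z)=\pi(f^{-1}(Z)).
\]
This set is closed, so $g$ is continuous and $g\pi\in D$. For $s\in S_q$ the choice $Z=\overline{\{f(s)\}}$ yields $g(q)\leqslant f(s)$. Moreover $g_i(s)=g_i(s_q)\leqslant f(s_q)=g(q)$. Hence $g_i\leqslant g\pi\leqslant f$ for all $i$.
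\end{proof}

We now relate $h$ to \eqref{eq:BBW}. A compactological set is a set $X$ with a directed covering $\Comp_X$ by subsets that carry compatible compact topologies, where $\Comp_X$ is stable under passing to closed subsets \cite[Dfn 2.1]{BBW}. The final topology gives a $T_1$-space $X_{\mathrm{top}}$ that contains the members of $\Comp_X$ as closed subspaces \cite[Prop 2.4]{BBW}. The associated condensed set has as $X(S)$ the continuous maps $S\to X_{\mathrm{top}}$ with range in a member of $\Comp_X$. This identifies $\Cmp$ and $\Cmp_\kappa$ with the quasiseparated objects of $\Cond$ and $\Cond_\kappa$ \cite[Thm 3.15]{BBW}.

An object of $\Cmp_{\mathrm{ex/reg}}$ is an internal equivalence relation $E\hookrightarrow X\times X$ in $\Cmp$. It stands for the condensed set $X/E\colon S\mapsto X(S)/E(S)$. The following construction is modelled on Milnor's infinite join \cite{Milnor}.

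\begin{dfn}
Let $X_\bot:=X\sqcup\{\bot\}$, the open sets being $X_\bot$ and the open subsets of $X_{\mathrm{top}}$. Give $\Comp_E$ the topology with basis $\{K\mid K\subseteq K_0\}$ for $K_0\in\Comp_E$. We define
\[
[X/E]\subseteq X_\bot^{\mathbb N}\times\Comp_E
\]
as the subspace of all $(x,K)$ such that $x_i\neq\bot$ for at least one $i$, and $(x_i,x_j)\in K$ whenever $x_i,x_j\neq\bot$.\diam
\end{dfn}

\begin{prop}\label{prop:quot}
We have $h([X/E])\simeq X/E$.
\end{prop}

\begin{proof}
\step{1} The members of $\Comp_E$ are compact subspaces of $X_{\mathrm{top}}\times X_{\mathrm{top}}$. Hence a pair of continuous maps $S\to X_{\mathrm{top}}$ belongs to $E(S)$ iff its range lies in a member of $\Comp_E$. Since reflexivity, symmetry and transitivity are witnessed by morphisms, $\Comp_E$ contains the diagonals of the members of $\Comp_X$ and is closed under transposition and composition of relations. It is also closed under finite unions.

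An element $(x,K)\in C(S,[X/E])$ consists of an open cover $(U_i)_{i\in\mathbb N}$ of $S$ and continuous maps $x_i\colon U_i\to X_{\mathrm{top}}$ and $K\colon S\to\Comp_E$ with $(x_i(s),x_j(s))\in K(s)$ on $U_i\cap U_j$. We have $(x,K)\leqslant(x',K')$ iff every $x_i'$ extends $x_i$ and $K'(s)\subseteq K(s)$ for all $s$. By compactness all $K(s)$ lie in a single $K_0\in\Comp_E$. So $(x_i,x_j)|_V\in E(V)$ for every clopen $V\subseteq U_i\cap U_j$, and the $x_i$ glue to an element of $(X/E)(S)$. This defines a map $C(S,[X/E])\to(X/E)(S)$ that is natural in $S$ and takes equal values on comparable elements. It remains to show that its fibres are weakly contractible.

\smallskip
\step{2} Let $P$ be the fibre over the class of $z\in X(S)$. Write $z^{(n)}$ for the sequence with $z$ in position $n$ and $\bot$ elsewhere. Paired with the diagonal of $z(S)$ it lies in $P$, so $P\neq\varnothing$.

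For $(x,K)\in P$ choose a finite clopen partition of $S$ into sets $V_l\subseteq U_{i_l}$. Then $(x_{i_l},z)|_{V_l}\in E(V_l)$. Composing $K_0$ with the ranges of these finitely many maps shows that all pairs $(x_i(s),z(s))$ with $i\in\mathbb N$ and $s\in U_i$ lie in one member of $\Comp_E$.

Now let $\Phi\subseteq P$ be finite. Choose a symmetric $K_1\in\Comp_E$ that contains the diagonal of $z(S)$ and, for every $(x,K)\in\Phi$, all sets $K(s)$ and all pairs $(x_i(s),z(s))$. Choose $n$ such that $U_0,\dots,U_{n-1}$ cover $S$ for every element of $\Phi$. Let $x_{<n}$ arise from $x$ by writing $\bot$ in the positions $\geqslant n$, and let $x_{<n}\vee z^{(n)}$ arise from $x_{<n}$ by writing $z$ in position $n$. Then
\[
(x,K)\geqslant(x_{<n},K_1)\leqslant(x_{<n}\vee z^{(n)},K_1)\geqslant(z^{(n)},K_1)
\]
is a zigzag of monotone maps $\Phi\to P$ from the inclusion to a constant. Thus every finite subcomplex of $NP$ is null-homotopic in $NP$.
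\end{proof}

\section{Condensed anima are topological}\label{sec:main}

We fix a test category $\cS$, put $\cA:=\cA(\cS)$, and call a continuous map an \emph{$\cS$-equivalence} if $h\colon\Top\to\cA$ inverts it. Our first aim is to find enough colimits that $h$ preserves. For this we adapt a notion from \cite{Thomason,Cisinski} to arbitrary spaces.

\begin{dfn}
A closed embedding $A\subseteq B$ is a \emph{Dwyer embedding} if there are an open set $W\supseteq A$ and a continuous retraction $r\colon W\to A$ with $r(w)\leqslant w$ for all $w\in W$.\diam
\end{dfn}

The set $W$ is then necessarily the upward closure of $A$. By Lemma \ref{lem:basic}(2) the inclusion $A\subseteq W$ is an $\cS$-equivalence.

\begin{lem}\label{lem:dwyer}\leavevmode
\begin{enumerate}
\item Let $A\subseteq B$ be a Dwyer embedding, let $\varphi\colon A\to X$ be continuous and put $Y:=X\sqcup_AB$. Then $X\to Y$ is a Dwyer embedding and $h$ preserves this pushout.
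\item Let $(X_\alpha)_{\alpha\leqslant\lambda}$ be a transfinite sequence of spaces, continuous at limit ordinals, in which all $X_\alpha\to X_{\alpha+1}$ are Dwyer embeddings. Then all $X_\alpha\to X_\lambda$ are Dwyer embeddings. If $\lambda$ is a limit ordinal, then $\operatorname{colim}_{\alpha<\lambda}h(X_\alpha)\simeq h(X_\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $A$ is closed, $X$ is a closed subspace of $Y$ whose complement is homeomorphic to $B\setminus A$. The set $W':=X\cup(W\setminus A)$ has the open preimage $X\sqcup W$ in $X\sqcup B$. It is therefore open and carries the topology of $X\sqcup_AW$. The maps $\mathrm{id}_X$ and $\varphi r$ define a continuous retraction $r'\colon W'\to X$, and $r'\leqslant\mathrm{id}$ holds since $W\to W'$ is monotone. In the diagram
\[
\begin{tikzcd}
h(W\setminus A)\ar[r]\ar[d]&h(W)\ar[r]\ar[d]&h(W')\ar[d]\\
h(B\setminus A)\ar[r]&h(B)\ar[r]&h(Y)
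\end{tikzcd}
\]
the left square and the outer rectangle are pushouts by Lemma \ref{lem:basic}(3). Hence so is the right square. The claim follows because $A\subseteq W$ and $X\subseteq W'$ are $\cS$-equivalences.

\smallskip
(2) Transfinite composites of closed embeddings are closed embeddings. Fix $\alpha$. We construct open sets $W_\beta\subseteq X_\beta$ and retractions $r_\beta\colon W_\beta\to X_\alpha$ below the identity, for $\alpha\leqslant\beta\leqslant\lambda$, such that $W_\gamma\cap X_\beta=W_\beta$ and $r_\gamma|_{W_\beta}=r_\beta$ for $\beta\leqslant\gamma$. Start with the identity of $X_\alpha$. If $r$ is the retraction belonging to $X_\beta\subseteq X_{\beta+1}$, put $W_{\beta+1}:=r^{-1}(W_\beta)$ and $r_{\beta+1}:=r_\beta r$. At a limit ordinal take unions; openness and continuity hold by the definition of the colimit topology. This proves the first claim.

Let $\lambda$ be a limit ordinal and let $O_\alpha$ be the upward closure of $X_\alpha$ in $X_\lambda$. By the first claim $(O_\alpha)_{\alpha<\lambda}$ is an increasing open cover and $h(X_\alpha)\to h(O_\alpha)$ is an equivalence. For compact $S$ the preorder $C(S,X_\lambda)$ is the directed union of the $C(S,O_\alpha)$. Therefore $\operatorname{colim}h(O_\alpha)\simeq h(X_\lambda)$.
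\end{proof}

Next we introduce the cells. Let $\Sd\dashv\Ex$ be Kan's subdivision adjunction, and let $\xi$ be the functor from simplicial sets to preorders that is left adjoint to $\Ex^2N$. For a subcomplex $K\subseteq\Delta^n$, the simplicial set $\Sd^2K$ is the nerve of the poset of non-empty chains of faces of $K$, ordered by inclusion. So $\xi K$ is this poset. We regard a preorder as a space whose open sets are the upward closed ones.

\begin{lem}\label{lem:cells}
Let $S\in\cS$ and let $K\subseteq\Delta^n$ be a subcomplex. Then $S\times\xi K\subseteq S\times\xi\Delta^n$ is a Dwyer embedding, and $S\times\xi\Delta^n\to S$ is an $\cS$-equivalence.
\end{lem}

\begin{proof}
The subset $\xi K$ is downward closed, hence closed. The chains containing a face of $K$ form an open set, and deleting the faces outside $K$ is a monotone retraction of this set onto $\xi K$ which lies below the identity. Now multiply by $S$. If $t$ is the top face of $\Delta^n$, then $c\leqslant c\cup\{t\}\geqslant\{t\}$ connects the identity of $\xi\Delta^n$ to a constant map. The second claim thus follows from Lemma \ref{lem:basic}(2).
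\end{proof}

Let $\cM$ be the category of simplicial presheaves on $\cS$. In its projective model structure the weak equivalences and fibrations are objectwise, and the generating cofibrations and trivial cofibrations are
\[
I=\{\underline S\times\partial\Delta^n\to\underline S\times\Delta^n\}\quad\text{and}\quad J=\{\underline S\times\Lambda^n_k\to\underline S\times\Delta^n\}.
\]
The \emph{local} model structure is the left Bousfield localization at the maps $\coprod_i\underline{S_i}\to\underline{\bigsqcup_iS_i}$ for finite, possibly empty, families in $\cS$. It is the standard presentation of $\cA$: its weak equivalences are the maps inverted by
\[
H\colon\cM\to\cA,\qquad F\mapsto a|F|,
\]
and $H$ identifies its underlying $\infty$-category with $\cA$, see \cite[\S A.3.7]{HTT} and \cite[\S1.3.4]{HA}. We call $F$ \emph{cellular} if it is built from the initial presheaf by transfinitely attaching cells from $I$, one at a time. The small object argument provides a functorial objectwise weak equivalence $\sQ F\to F$ with $\sQ F$ cellular.

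Define $\sR\colon\Top\to\cM$ by $(\sR X)(S):=\Ex^2NC(S,X)$. The natural weak equivalence $\mathrm{id}\to\Ex^2$ gives
\[
|\sR X|\simeq H(\sR X)\simeq h(X).
\]
For a preorder $P$, a map $f\colon S\times P\to X$ is continuous iff $p\mapsto f_p:=f(-,p)$ is a monotone map $P\to C(S,X)$. Indeed, necessity is clear, and in the latter case $f^{-1}(U)=\bigcup_pf_p^{-1}(U)\times\{q\mid q\geqslant p\}$ for open $U$. Consequently
\[
\Top(S\times\xi K,X)\cong\cM(\underline S\times K,\sR X)
\]
for all simplicial sets $K$. As $\Top$ is cocomplete and every object of $\cM$ is a colimit of objects $\underline S\times\Delta^n$, the functor $\sR$ has a left adjoint $\sL$, and $\sL(\underline S\times K)=S\times\xi K$.

\begin{prop}\label{prop:unit}
If $F$ is cellular, then $\sL F$ is a $T_0$-space and the unit $F\to\sR\sL F$ induces an equivalence $H(F)\to h(\sL F)$.
\end{prop}

\begin{proof}
\step{1} Each cell attachment adds an open $T_0$-subspace to a closed subspace. This preserves the $T_0$-property, and so do unions of chains of subspaces.

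\smallskip
\step{2} Call $F$ \emph{good} if $H(F)\to h(\sL F)$ is an equivalence. The initial presheaf is good since $h(\varnothing)=\underline\varnothing$ is initial in $\cA$. For $S\in\cS$ the unit $\underline S\to\sR S$ is an isomorphism, because $S$ is $T_1$. Both $H$ and $h\sL$ invert $\underline S\times\Delta^n\to\underline S$, the latter by Lemma \ref{lem:cells}. So $\underline S\times\Delta^n$ is good.

\smallskip
\step{3} The functor $H$ preserves pushouts along maps in $I$ and transfinite composites of such pushouts, since these are objectwise homotopy colimits. The functor $h\sL$ preserves them by Lemmas \ref{lem:dwyer} and \ref{lem:cells}. Hence a cellular presheaf is good provided that the boundaries $\underline S\times\partial\Delta^n$ of all its cells are good. Such a boundary is itself cellular with cells of dimension less than $n$. By induction on $n$ all boundaries are good, and therefore all cellular presheaves are.
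\end{proof}

\begin{thm}\label{thm:model}
The category $\Top$ has a proper, cofibrantly generated model structure whose weak equivalences are the $\cS$-equivalences and whose generating cofibrations and trivial cofibrations are
\[
S\times\xi\partial\Delta^n\to S\times\xi\Delta^n\quad\text{and}\quad S\times\xi\Lambda^n_k\to S\times\xi\Delta^n\qquad(S\in\cS).
\]
The adjunction $\sL\dashv\sR$ is a Quillen equivalence with the local model structure on $\cM$. For $\cS=\Extr_\kappa$ this model category presents $\CondAn_\kappa$.
\end{thm}

\begin{proof}
\step{1} A map $f$ is an $\cS$-equivalence iff $\sR f$ is an objectwise weak equivalence. By Kan's transfer theorem \cite[Thm 11.3.2]{Hirschhorn}, applied to the projective structure, the model structure exists once we know that $\sL I$ and $\sL J$ permit the small object argument and that relative $\sL J$-cell complexes are $\cS$-equivalences.

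By Lemmas \ref{lem:dwyer} and \ref{lem:cells}, relative cell complexes of either kind are Dwyer embeddings. Every space is small relative to embeddings \cite[Lem 2.4.1]{Hovey}, which gives the first condition. The maps in $J$ are objectwise weak equivalences between cellular presheaves, so the maps in $\sL J$ are $\cS$-equivalences by Proposition \ref{prop:unit}. By Lemma \ref{lem:dwyer}, Dwyer embeddings that are $\cS$-equivalences are stable under pushouts and transfinite composition. This gives the second condition.

\smallskip
\step{2} Right properness is inherited from simplicial sets, as $\sR$ preserves pullbacks and sends fibrations to objectwise fibrations. A cofibration $A\to B$ is a retract under $A$ of a Dwyer embedding. Retracts of pushout squares are pushout squares, so $h$ preserves pushouts along cofibrations by Lemma \ref{lem:dwyer}(1). Left properness follows.

\smallskip
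\step{3} The maps at which we localized $\cM$ have cofibrant source and target, and $\sL$ sends them to homeomorphisms. Hence $\sL$ is left Quillen for the local structure as well \cite[Prop 3.3.18]{Hirschhorn}. Because $H\sR\simeq h$, a map $f$ is an $\cS$-equivalence iff $\sR f$ is a local equivalence. A cofibrant $F$ is a retract of a cellular presheaf, so $F\to\sR\sL F$ is a local equivalence by Proposition \ref{prop:unit}. Thus a map $\sL F\to X$ is an $\cS$-equivalence iff its adjoint $F\to\sR\sL F\to\sR X$ is a local equivalence.
\end{proof}

We call a functor $\varphi\colon\mathcal C\to\mathcal D$ a \emph{localization} if, for every $\infty$-category $\mathcal E$, precomposition identifies $\operatorname{Fun}(\mathcal D,\mathcal E)$ with the full subcategory of those functors $\mathcal C\to\mathcal E$ that invert all morphisms inverted by $\varphi$. No adjoint is required. For large categories the functor categories are formed, as usual, in a larger universe. If $\mathcal C$ and $\mathcal D$ are ordinary categories, then $\mathcal D$ is in particular the classical localization of $\mathcal C$.

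\begin{thm}\label{thm:main}
The functors $h\colon\Top\to\CondAn$ and $\pi_0h\colon\Top\to\Cond$ are localizations. Thus condensed anima arise from topological spaces by inverting the maps $X\to Y$ for which $NC(S,X)\to NC(S,Y)$ is a weak homotopy equivalence for every $S\in\Extr$, and condensed sets arise by inverting those for which it is bijective on components. The same holds for $T_0$-spaces in place of $\Top$, and for $\kappa$-condensed objects if $S$ ranges over $\Extr_\kappa$.
\end{thm}

\begin{proof}
\step{1} Let $\cS$ be a test category and let $\mathcal T\subseteq\Top$ be any full subcategory containing $\sL F$ for all cellular $F$. We claim that $h\colon\mathcal T\to\cA$ is a localization. Both $\sR\colon\mathcal T\to\cM$ and $\sL\sQ\colon\cM\to\mathcal T$ preserve weak equivalences, where $\cM$ has the local structure; for $\sL\sQ$ this is Proposition \ref{prop:unit}. The same proposition yields natural weak equivalences
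\[
F\longleftarrow\sQ F\longrightarrow\sR\sL\sQ F\qquad\text{and}\qquad\sL\sQ\sR X\longrightarrow X,
\]
the last one being adjoint to $\sQ\sR X\to\sR X$. So $\sR$ becomes an equivalence after inverting weak equivalences, and the claim follows from $h\simeq H\sR$. Moreover, every morphism of $\cA$ is equivalent to $H(u)$ for a map $u$ in $\cM$, and thus to $h(\sL\sQ u)$. Taking $\cS=\Extr_\kappa$ settles the case of $\CondAn_\kappa$, both for all spaces and for $T_0$-spaces.

\smallskip
\step{2} Let now $\mathcal T$ be $\Top$ or the category of $T_0$-spaces. Let $\mathcal T_\kappa\subseteq\mathcal T$ consist of those $X$ for which $h(X)$, as a functor on all of $\Extr$, belongs to $\CondAn_\kappa$. We claim that $\sL F\in\mathcal T_\kappa$ for every cellular presheaf $F$ on $\Extr_\kappa$. For $\kappa'>\kappa$ let $F'$ be the degreewise left Kan extension of $F$ to $\Extr_{\kappa'}$. It is cellular with the same cells, and $\sL F'=\sL F$ as one sees on right adjoints. By Proposition \ref{prop:unit}, the restriction of $h(\sL F)$ to $\Extr_{\kappa'}$ is $H(F')$. This is an iterated colimit of objects $\underline S$ with $S\in\Extr_\kappa$, so it lies in $\CondAn_\kappa\subseteq\CondAn_{\kappa'}$. As $\kappa'$ was arbitrary, the claim holds.

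By \step{1}, each $h\colon\mathcal T_\kappa\to\CondAn_\kappa$ is therefore a localization. By Theorem \ref{thm:small}, $\mathcal T$ is the increasing union of the full subcategories $\mathcal T_\kappa$. Since $\operatorname{Fun}(-,\mathcal E)$ turns such unions into limits, $h\colon\mathcal T\to\CondAn$ is a localization. Every morphism of $\CondAn$ lies in some $\CondAn_\kappa$ and is hence equivalent to one in the image of $h$.

\smallskip
\step{3} Let $h$ be any of the above localizations and let $\ell$ be the reflector onto a reflective subcategory of its target. A functor on $\mathcal T$ that inverts all maps inverted by $\ell h$ descends along $h$. The descended functor inverts all morphisms inverted by $\ell$, because each of them is equivalent to one in the image of $h$. As $\ell$ is a localization \cite[Prop 5.2.7.12]{HTT}, so is $\ell h$. Taking $\ell=\pi_0$ finishes the proof.
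\end{proof}

If the representing spaces are chosen well, no fractions are needed. Let $\mathcal G_\kappa\subseteq\Top$ be the full subcategory of those $X$ that are cofibrant and fibrant for $\cS=\Extr_\kappa$ and for which all components of $NC(S,X)$, $S\in\Extr_\kappa$, are weakly contractible. For $f,g\colon X\to Y$ write $f\sim g$ if $fs$ and $gs$ lie in the same component of $C(S,Y)$ for all $S\in\Extr_\kappa$ and all $s\in C(S,X)$.

\begin{cor}\label{cor:classes}
The functor $\pi_0h$ induces an equivalence $\mathcal G_\kappa/{\sim}\simeq\Cond_\kappa$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:model}, every object of $\CondAn_\kappa$ is equivalent to $h(X)$ for a cofibrant and fibrant $X$, and every morphism between two such objects is induced, up to homotopy, by a continuous map. The spaces in $\mathcal G_\kappa$ are those among them for which $h(X)$ is set-valued. Hence $\mathcal G_\kappa\to\Cond_\kappa$ is full and essentially surjective. By definition $f\sim g$ means $\pi_0h(f)=\pi_0h(g)$.
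\end{proof}

\begin{rmk}\label{rmk:sharp}
(1) The separation axiom in Theorem \ref{thm:main} cannot be raised from $T_0$ to $T_1$. Indeed, $\mathbb R/\mathbb R_{\mathrm{disc}}$ has exactly one point without being terminal \cite[Lecture I]{Condensed}, so it is not of the form $\underline X$.

(2) The relation $\sim$ in Corollary \ref{cor:classes} cannot be avoided, as $\Cond_\kappa$ is not equivalent to any full subcategory of $\Top$. The terminal object of such a subcategory would be a non-empty space with only one self-map, hence a singleton. It would thus be a generator, which the example in (1) rules out.

(3) Let $G$ be a topological group and $G':=G/\overline{\{1\}}$. As $G$ carries the initial topology for $G\to G'$, the map $C(S,G)\to C(S,G')$ is an equivalence of preorders. So $h(G)\simeq\underline{G'}$ is quasiseparated, and $h$ does not reach all condensed groups from topological groups.

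(4) Light condensed anima and light condensed sets are reflective subcategories of $\cA(\cS)$, where $\cS$ is a skeleton of the metrizable profinite spaces. By \step{1} and \step{3} in the proof of Theorem \ref{thm:main}, they are localizations of $\Top$ as well.\diam
\end{rmk}

\section{The category of compactological algebras}\label{sec:alg}

In this section compactological sets are identified with quasiseparated condensed sets, and $S$ ranges over $\Extr$, or over $\Extr_\kappa$ in the restricted case. In order to cover modules over a condensed ring, we allow the operations themselves to form condensed sets.

\begin{dfn}
A \emph{condensed algebraic theory} $T$ consists of condensed sets $T_n$ for $n\geqslant0$, points $e_1,\dots,e_n\in T_n(*)$ and substitution maps $T_n\times T_m^n\to T_m$ that make every $T(S)$ an abstract clone. This means that substitution is associative, $e_i(t_1,\dots,t_n)=t_i$ and $t(e_1,\dots,e_n)=t$.

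A \emph{$T$-algebra} is a condensed set $A$ with maps $T_n\times A^n\to A$ that make every $A(S)$ a $T(S)$-algebra. We write $\Cond(T)$ for the category of $T$-algebras and $\Cmp(T)$ for the full subcategory of those with compactological underlying object. A map of simplicial $T$-algebras is a \emph{weak equivalence} if its value at every $S$ is a weak equivalence of simplicial sets.\diam
\end{dfn}

Finite limits, images and quotients by congruences in $\Cond(T)$ are computed objectwise, since these constructions commute with finite products of sets. Hence $\Cond(T)$ is Barr-exact and its regular epimorphisms are the objectwise surjections. The subcategory $\Cmp(T)$ is closed under finite products and subobjects. We may therefore apply the following standard criterion, which also underlies \eqref{eq:BBW}, cf.\ \cite{Lack} and \cite[Section 4]{BBW}.

\begin{lem}\label{lem:exreg}
Let $\mathcal C$ be a full subcategory of a Barr-exact category $\mathcal E$ that is closed under finite products and subobjects. Then $\mathcal C$ is regular, and the inclusion is its ex/reg completion iff every object of $\mathcal E$ is a regular quotient of an object of $\mathcal C$.
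\end{lem}

\begin{proof}
Finite limits and image factorizations restrict to $\mathcal C$, so $\mathcal C$ and the inclusion are regular. The objects of the completion are equivalence relations and its morphisms are functional relations. Relations between objects of $\mathcal C$ and their composites are the same in $\mathcal C$ as in $\mathcal E$. Thus $\mathcal C_{\mathrm{ex/reg}}\to\mathcal E_{\mathrm{ex/reg}}\simeq\mathcal E$ is fully faithful. Its essential image consists of the regular quotients of objects of $\mathcal C$, because the kernel pair of such a quotient lies in $\mathcal C$.
\end{proof}

The free $T$-algebra $F_T(X)$ on a condensed set $X$ is the sheafification of $S\mapsto F_{T(S)}(X(S))$, where $F_C(M)$ denotes the free algebra over a clone $C$ on a set $M$.

\begin{prop}\label{prop:free}
If $X$ and all $T_n$ are compactological, then so is $F_T(X)$.
\end{prop}

\begin{proof}
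\step{1} A condensed set $Y$ is quasiseparated iff pullback along its diagonal preserves quasicompactness. The quasicompact objects are the quotients of extremally disconnected spaces $S$, and the quasicompact subobjects of $S$ are its closed subspaces. Hence $Y$ is quasiseparated iff the equalizer of any two sections in any $Y(S)$ is a closed subspace of $S$.

\smallskip
\step{2} Let $C$ be a clone, $M$ a set, $x\in M^n$ and $t,t'\in C_n$. For a surjection $p\colon\{1,\dots,n\}\to\{1,\dots,m\}$ put $p_*t:=t(e_{p(1)},\dots,e_{p(n)})\in C_m$. We claim that $t(x)=t'(x)$ holds in $F_C(M)$ iff there is some $p$ with
\begin{equation}\label{eq:p}
p_*t=p_*t'\qquad\text{and}\qquad x_i=x_j\ \text{ whenever }p(i)=p(j).
\end{equation}
Sufficiency is clear. For necessity factor $x=\iota p$ with $p$ surjective and $\iota$ injective. It suffices to see that $F_C(\iota)\colon C_m\to F_C(M)$ has a retraction. For $m>0$ already $\iota$ has one. For $m=0$ we have $t\in C_0$, and we may send every element of $M$ to $t$.

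\smallskip
\step{3} Let $b,b'\in F_T(X)(S)$ have the equalizer $Z\subseteq\underline S$. After passing to the pieces of a finite clopen partition of $S$ and concatenating variables, we may assume that $b=t(x)$ and $b'=t'(x)$ with $t,t'\in T_n(S)$ and $x\in X(S)^n$. For each $p$, the equations \eqref{eq:p} define a subobject $Z_p\subseteq\underline S$. It is a closed subspace by \step{1}, applied to $T_m$ and to $X$.

A map $S'\to S$ factors through $Z$ iff the pullbacks of $t(x)$ and $t'(x)$ agree, before sheafification, on each piece of some finite clopen partition of $S'$. By \step{2} this means that each piece factors through some $Z_p$. So $Z$ is the image of $\bigsqcup_pZ_p\to S$ in condensed sets. There are only finitely many $p$, so $Z$ is a closed subspace and \step{1} applies.
\end{proof}

\begin{thm}\label{thm:alg}
For a condensed algebraic theory $T$ the following are equivalent.
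\begin{enumerate}
\item The condensed set $T_n$ of $n$-ary operations is compactological for every $n$.
\item The inclusion $\Cmp(T)\hookrightarrow\Cond(T)$ is the ex/reg completion.
\item The inclusion of simplicial objects $s\Cmp(T)\hookrightarrow s\Cond(T)$ becomes an equivalence of $\infty$-categories after inverting weak equivalences.
\end{enumerate}
The same holds for the $\kappa$-restricted categories.
\end{thm}

\begin{proof}
\step{1} Assume (1) and consider first the restricted case. The functor $U\colon A\mapsto(A(S))_{S\in\Extr_\kappa}$ from $\Cond_\kappa(T)$ to families of sets has the left adjoint
\[
(M_S)_S\longmapsto F_T\Bigl(\coprod_S\coprod_{M_S}\underline S\Bigr).
\]
Coproducts of compact spaces are quasiseparated, so this functor takes values in $\Cmp_\kappa(T)$ by Proposition \ref{prop:free}. Let $G$ be the associated comonad. The counit $GA\to A$ splits after applying $U$ and is thus a regular epimorphism. Lemma \ref{lem:exreg} gives (2).

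The standard resolution $G^{\bullet+1}A\to A$ acquires an extra degeneracy after applying $U$ and is thus a weak equivalence. For a simplicial algebra $A_\bullet$, the diagonal of $G^{\bullet+1}A_\bullet$ is therefore a simplicial compactological algebra with a natural weak equivalence to $A_\bullet$. This functor preserves weak equivalences and induces the inverse required in (3).

\smallskip
\step{2} In the unrestricted case all $T_n$ lie in $\Cmp_\kappa$ for large $\kappa$, and each category in (2) and (3) is the increasing union of its restricted versions. The inclusions are given by the filtered colimits \eqref{eq:kan}. They therefore preserve and reflect objectwise surjections and weak equivalences. Now (2) follows from \step{1} and Lemma \ref{lem:exreg}, and (3) follows from \step{1} since localization commutes with increasing unions.

\smallskip
\step{3} Assume (2) or (3). Then every $T$-algebra $A$ is a regular quotient of a compactological one. In case (2) this is Lemma \ref{lem:exreg}. In case (3) we have $A\cong\pi_0B_\bullet$ for a simplicial compactological algebra $B_\bullet$, so $A$ is a quotient of $B_0$.

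Apply this to $T_n$, which is a $T$-algebra under substitution, and obtain a regular epimorphism $B\to T_n$ with $B$ compactological. Lift $e_1,\dots,e_n$ to points $b_1,\dots,b_n\in B(*)$. Then $t\mapsto t(b_1,\dots,b_n)$ is a section of $B\to T_n$. Thus $T_n$ is a subobject of $B$, which proves (1).
\end{proof}

\begin{cor}\leavevmode
\begin{enumerate}
\item For every finitary variety, such as sets, monoids, groups, rings or lattices, the condensed algebras are the ex/reg completion of the compactological ones.
\item Condensed modules over a condensed ring $R$ are the ex/reg completion of their subcategory of compactological modules iff $R$ is compactological. The analogous statements hold for commutative algebras over a commutative condensed ring and for actions of a condensed monoid $M$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the $T_n$ are discrete. In (2) they are $R^n$, $R[x_1,\dots,x_n]$ and $M\times\{1,\dots,n\}$, respectively. The polynomial ring is a directed union of finite powers of $R$, and quasiseparated objects are closed under finite products and directed unions. Conversely, $R$, respectively $M$, is a subobject of $T_1$.
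\end{proof}

\end{document}
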